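# On taut foliations and essential Conway spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Roberts conjectured that every slope in $(-1,1)$ is the boundary slope of a taut foliation on the exterior of any nontrivial knot in $S^3$. We prove this for knots with an essential Conway sphere, provided that neither side of the sphere is a boundary tangle. Without that proviso, we realize at least one half of the interval. We deduce consequences for tight contact structures and left orders.

## 1. Introduction

Let $K\subset S^3$ be a nontrivial knot with exterior $M$. Call a rational slope $r$ *realized* if $M$ has a co-oriented taut foliation that meets $\partial M$ transversely in circles of slope $r$. Such a foliation extends to the surgery $S^3_r(K)$.

Gabai [G2] showed that $0$ is always realized. For fibered hyperbolic knots, Roberts [Ro] realized $(-\infty,1)$ or $(-1,\infty)$. For arbitrary knots, Li and Roberts [LR] realized an interval around $0$ whose size depends on a sutured hierarchy. They conjectured that the whole of $(-1,1)$ is realized.

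Knots with an essential Conway sphere are a natural test case. Lidman, Moore, and Zibrowius [LMZ] proved that they have no nontrivial L-space surgeries, so the L-space conjecture predicts taut foliations on all their nontrivial surgeries. Wu [Wu] constructed essential laminations for many of them, and Wang [Wa] has studied their left-orderable surgeries. To our knowledge, no knot-independent interval of realized slopes was known for this class.

A two-string tangle in a ball is a *boundary tangle* if its strands bound disjoint oriented surfaces, each bounded by one strand and one arc in the boundary sphere.

**Theorem 1.1.** *Suppose that $K$ has an essential Conway sphere, neither side of which is a boundary tangle. Then every rational slope in $(-1,1)$ is realized.*

**Theorem 1.2.** *Suppose that $K$ has an essential Conway sphere. Then all rational slopes in $[0,1)$ are realized, or all rational slopes in $(-1,0]$ are realized.*

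We do not prove the Li–Roberts conjecture for all knots, and for boundary tangles we obtain only Theorem 1.2.

**Corollary 1.3.** *For $K$ as in Theorem 1.1, $S^3_r(K)$ carries a tight contact structure for every rational $r<1$. For $|r|<1$ it does so with either orientation.*

*Proof.* For $|r|<1$, perturb the taut foliation [ET, Bo, KR]. Negative slopes are due to Li, Wan, and Zhou [LWZ]. ∎

**Corollary 1.4.** *For $K$ as in Theorem 1.1, $\pi_1(S^3_{1/n}(K))$ is left-orderable whenever $|n|\ge2$.*

*Proof.* A homology sphere with a co-oriented taut foliation has left-orderable fundamental group [CD, BH]. ∎

### Conventions

Foliations are topological; their leaves can be smoothed by an isotopy [Ca]. *Taut* means that every leaf meets a closed transversal. We write $P\subset M$ for the four-punctured sphere; *essential* means incompressible and boundary-incompressible. We write $\mathrm{Homeo}_c(E)$ for the compactly supported homeomorphisms of an open interval $E\subset\mathbb R$. When $E$ has length less than $1$, we extend these periodically to $\mathbb R$.

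### 1.1. Strategy

We start with Gabai's foliation, which contains a Seifert surface $S$, and reglue it along transverse rectangles. This is a hands-on form of the addition of product disks in [Ro, LR]. Regluing lifts the boundary leaves at one side of a rectangle and lowers them at the other.

We look for rectangles that lift a boundary leaf through a full meridian within one longitude, while it avoids all the lowering sides. We call such a family a *ladder*. Given a ladder, we can adjust the holonomy near $S$ to realize every slope between $0$ and $1$.

The rectangles come from parallel copies of $P$, on which the foliation has only two saddles. The sign of a saddle decides whether a leaf can be lifted past it; compare the use of saddle signs by Ito and Kawamuro [IK]. Just one configuration resists the construction. It cannot occur for both signs of the slope, and a homological count excludes it unless one side of $P$ is a boundary tangle.

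### 1.2. Examples

Closing a boundary tangle along its two arcs produces a boundary link. So Theorem 1.1 applies whenever no rational closure of either tangle is a link with vanishing Alexander polynomial.

The proof also gives all of $(-1,1)$ for every genus one knot with an essential Conway sphere; see Remark 5.6. By Theorem 1.2, the same holds for every amphichiral knot with an essential Conway sphere.

### 1.3. Future work

**Question 1.5.** Can the hypothesis on boundary tangles be removed?

**Question 1.6.** Can ladders be built from spheres with more punctures, such as level spheres in thin position?

### 1.4. Organization

Section 2 fixes the foliation and the position of $P$. Section 3 describes the regluing, and Section 4 shows that a ladder suffices. In Section 5 we construct ladders and prove both theorems.

## 2. Preliminaries

### 2.1. Gabai's foliation

Fix a minimal genus Seifert surface $S\subset M$.

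**Theorem 2.1** ([G2, Theorem 3.1]). *There is a co-oriented taut foliation $\mathcal F$ of $M$, of finite depth, that has $S$ as a leaf and meets $\partial M$ transversely in circles.*

Closed surfaces in $M$ separate, so $\mathcal F$ has no closed leaves. Because its depth is finite, every nonempty closed union of leaves contains a compact leaf.

Theorem 1.1 also uses the following freedom in Gabai's construction.

**Addendum 2.2.** *Given a nonzero $\alpha\in H^1(M\setminus S;\mathbb Z)$, one can choose $\mathcal F$ so that some union of leaves $R$, properly embedded in $M\setminus S$, is Poincaré dual to $\alpha$.*

Indeed, $\mathcal F$ is built from a sutured hierarchy that begins with $S$ and meets $\partial M$ in longitudes [G2, Lemmas 3.6 and 5.1]. The class of each later surface must pair trivially with these longitudes and have a well-groomed representative. For the second surface, both conditions hold for every class: the longitude is null-homologous in $M\setminus S$, and $S$ has positive genus (see [G1, Section 3]). The construction spins this surface about $S$, giving $R$.

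### 2.2. The position of the sphere

Make $P$ transverse to $S$, with each of its boundary meridians transverse to $\mathcal F$. Then $P\cap S$ consists of two arcs and possibly some circles. We call the two arcs the *Seifert arcs*. Each joins distinct components of $\partial P$. Both are essential in $S$, since $P$ is essential.

**Theorem 2.3** (Roussarie and Thurston [Rou, T]; see [G4] for continuous foliations). *The surface $P$ can be isotoped to be transverse to $\mathcal F$ except at finitely many interior saddles.*

This isotopy can be taken to fix the Seifert arcs. After a small perturbation, the proof removes centers by pushing $P$ across regions bounded by part of a leaf and a part of $P$ foliated by circles. Such a region meets $S$ in a set bounded by circles of $P\cap S$, which a Seifert arc cannot enter. We need this observation, like Addendum 2.2, only for Theorem 1.1.

Since $\chi(P)=-2$, there are two saddles. A leaf meets a transversal in a countable set. So we may move the saddles into distinct leaves, neither of which is $S$ or belongs to $R$.

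Now thicken $S$ to a product *block* $S\times B$, with $B=[-\frac14,\frac14]$, extending $P$ vertically through it. We keep the name $\mathcal F$ for the result.

Choose coordinates $(\theta,t)\in(\mathbb R/\mathbb Z)^2$ on $\partial M$ in which the leaves are the circles $t=\text{const}$ and the block occupies $t\in B$. We call $t$ the *height* and increasing $\theta$ the *forward* direction. Put $J=(\frac14,\frac34)$.

A boundary leaf that advances by $q$ in $\theta$ and by $p$ in $t$ has slope $\pm p/q$. The sign changes when we reverse the forward direction, and either choice of direction is allowed below.

### 2.3. Parallel copies

Near a saddle, choose a chart with horizontal leaves in which $P=\{z=xy\}$. Push $P$ along a transverse vector field that is $\pm\partial_z$ near the saddles and tangent to the leaves outside small neighborhoods of them. This gives disjoint copies $P_s$, for small $|s|$, with $P_0=P$ and the following properties.

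- Outside two small disks, $\mathcal F$ induces the same foliation on every $P_s$.
- In each disk, it induces the level sets of a function that equals $xy$ near the boundary and $xy\pm s$ near the center, with no other critical point.

Thus each copy either *raises* or *lowers* a given saddle. We arrange that all the curves $\partial P_s$ are vertical in the coordinates $(\theta,t)$.

We call the four components of $\partial P$ *labels*. As $P$ separates, moving forward increases $s$ at alternate labels and decreases it at the others. The foliation of $P$ is oriented, and it points into $P$ at one of these two classes of labels and out at the other.

A saddle is an *obstacle* at a label if it rises as we move forward through the copies there. Otherwise it is *passable*. So a saddle is an obstacle at exactly one of the two classes of labels.

A height at a label is *singular* if the leaf of $P$ starting there ends at a saddle. Every other leaf either ends at another label or, by Poincaré–Bendixson, spirals onto a cycle. Both behaviors are open conditions on the height.

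A *band* is a maximal open family of leaves joining two labels. It determines an increasing *transition map* between two intervals of heights, whose endpoints are singular.

**Lemma 2.4.** *A compact subfamily of a band persists on $P_s$ for small $|s|$, with the same transition map. If $P_s$ raises the saddle at the top of the band, the family extends slightly beyond its top heights at both labels. The same holds at the bottom if $P_s$ lowers the saddle there.*

*Proof.* A leaf leaves one of the two disks at the level at which it entered. Its exit point changes only if this level lies between the old and new critical levels.

The leaves in a compact subfamily stay away from the critical levels, which gives the first claim. Leaves near the top of the band pass the top saddle from below, and they are unaffected when it is raised. The leaf at the old top height then misses the saddle and follows them, as do nearby leaves. The bottom is symmetric. ∎

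## 3. Shears and pumps

In this section, we describe how regluing changes the boundary holonomy.

A *wall* is an embedded rectangle transverse to the foliation, whose horizontal segments lie in leaves. We require it to meet $\partial M$ exactly in its two vertical sides, each a vertical segment of length less than $1$. Name these the *near* and *far* sides. Let $I$ be the interval of heights on the near side, and let $f$ be the transition map to the far side.

Given $h\in\mathrm{Homeo}_c(\operatorname{int}I)$, we *shear* by cutting along the wall and regluing by $h$; compare [G3]. An isotopy from $h$ to the identity identifies the result with $M$. A boundary leaf moving forward now changes height by
$$h\ \text{ at the near side},\qquad fh^{-1}f^{-1}\ \text{ at the far side}.$$
The inverse appears because the oriented boundary of a leaf crosses the two ends of an arc in opposite directions.

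**Lemma 3.1.** *A foliation obtained from $\mathcal F$ by shearing along finitely many disjoint walls is co-oriented and taut.*

*Proof.* The gluing maps are increasing, so the co-orientation survives. A leaf that meets a wall meets $\partial M$, and hence a transverse meridian. Any leaf that misses $\partial M$ is therefore an unchanged leaf of $\mathcal F$. It is noncompact, so it meets a closed transversal. ∎

Suppose that some shears have been made, and consider a further wall disjoint from the earlier ones. Let $U$ be the boundary holonomy going forward from its near side to its far side, and put $\rho=U^{-1}f$.

We call this wall a *pump* for an open interval $E$ if the intervals $\rho^j(E)$, $j\ge0$, are defined, are pairwise disjoint, and lie in a compact subset of $\operatorname{int}I$. The next lemma is the usual infinite repetition trick (cf. [Ma]).

**Lemma 3.2.** *For any $\kappa\in\mathrm{Homeo}_c(E)$, a suitable shear along the pump changes the holonomy from just before its near side to just after its far side from $U$ to $U\kappa$.*

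*Proof.* Shear by $k=\prod_{j\ge0}\rho^j\kappa\rho^{-j}$. The factors have disjoint supports, so $k$ is a homeomorphism, and $k=(\rho k\rho^{-1})\kappa$. The new holonomy is
$$fk^{-1}f^{-1}Uk=U\rho k^{-1}\rho^{-1}k=U\kappa.\qquad∎$$

The holonomy once around the longitude is an increasing homeomorphism $W$ of $\mathbb R$ that commutes with integer translations. We call it the *return map*.

**Proposition 3.3.** *Suppose that there is a pump for $E$. Let $W$ be the return map based at its near side. If $W(E)$ meets both $E$ and $E+1$, then for every $p/q\in(0,1)$ a shear along the pump makes the boundary leaves circles that advance by $(q,p)$.*

*Proof.* Take $p,q$ coprime. Choose $t_1<\dots<t_q$ in $E$ so that $W$ sends the first $q-p$ of them into $E$ and the last $p$ into $E+1$. Put $t_{i+q}=t_i+1$. The points
$$W(t_{1-p})<\dots<W(t_{q-p})$$
all lie in $E$. So some $\kappa_1\in\mathrm{Homeo}_c(E)$ satisfies $\kappa_1W(t_i)=t_{i+p}$ for all $i$.

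The map $(\kappa_1W)^q-p$ preserves $[t_1,t_2]\subset E$. Let $\kappa_2$ be its inverse on that interval and the identity on the rest of $E$.

Modulo $\mathbb Z$, the map $\kappa_1W$ permutes the intervals $[t_i,t_{i+1}]$ in a single cycle. Hence $(\kappa_2\kappa_1W)^q$ is translation by $p$. Apply Lemma 3.2 with $\kappa=\kappa_2\kappa_1$. The new return map $W\kappa$ is conjugate to $\kappa W$. ∎

Massoni and Zung [MZ] prove far more general results on filling in intervals of slopes, using contact structures. The elementary statement above is all that we need.

**Lemma 3.4.** *Let $\Sigma\subset S$ be a subsurface of positive genus that meets $\partial S$ in an interval $\beta$, with $\Sigma\times B$ disjoint from the walls in use. Let $E$ be an interval with closure in $\operatorname{int}B$. After a shear that preserves the holonomy across $\beta$, there is a pump for $E$ over $\beta$.*

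*Proof.* Choose disjoint arcs $b,b'\subset\Sigma$ whose ends lie in $\beta$, in the order $b,b',b,b'$. Shear $b'\times B$ by a map $g$ that moves $\overline E$ strictly above itself. Its two sides cancel. The wall $b\times B$ has $\rho=g^{-1}$, so it is a pump. ∎

In particular, any element of $\mathrm{Homeo}_c(\operatorname{int}B)$ can be inserted into the holonomy over such an interval $\beta$.

## 4. Crossing the Seifert surface

In this section, we reduce the realization of slopes to the behavior of a single boundary leaf. Put $c=\frac3{16}$.

**Definition 4.1.** A *ladder* is a finite family of disjoint sheared walls, including two distinguished walls $A^\pm$, together with a segment $\gamma$ of a boundary leaf. We require the following.

1. Only $A^+$ and $A^-$ meet the block. They meet it in $a^+\times[\frac18,\frac14]$ and $a^-\times[-\frac14,-\frac18]$, for disjoint essential arcs $a^\pm\subset S$.
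2. The segment $\gamma$ runs forward less than once around the longitude. It starts at height $c$ just before the near side of $A^+$, and ends at height $1-c$ just after the near side of $A^-$. Somewhere it runs horizontally at a height in $J$.
3. The ladder is of one of two types.
   - *Nested*: the ends occur in the cyclic order near $a^+$, near $a^-$, far $a^-$, far $a^+$.
   - *Folded*: the arcs $a^\pm$ are parallel in a strip $N(a)$ around an arc $a$, with their near ends at opposite ends of the strip. The segment $\gamma$ passes over one component of $\partial S\setminus N(a)$ at heights in $J$.

**Proposition 4.2.** *If there is a ladder, then for every $p/q\in(0,1)$ there is a co-oriented taut foliation of $M$ whose boundary leaves are circles advancing by $(q,p)$.*

*Proof.* By Lemma 3.1, it suffices to arrange the hypotheses of Proposition 3.3 using further walls in the block.

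Heights in $Z=(-\frac18,\frac18)$ are unaffected by the ladder. Also, $A^+$ does not affect the height $-c$, and $A^-$ does not affect the height $c$. Fix $z_1<z_2$ in $(-\frac18,0)$, and put
$$E_0=(-\tfrac7{32},0),\qquad E_1=(-\tfrac7{32},\tfrac7{32}).$$

Suppose first that the ladder is folded. Let $\omega$ be the component of $\partial S\setminus N(a)$ under $\gamma$, and let $\beta$ be the other.

*Case 1: $a$ separates $S$.* The side containing $\beta$ has positive genus, because $a$ is essential. Lemma 3.4 gives a pump for $E_1$ over $\beta$. We have $W(z_1)=z_1$ and $W(c)=1-c$, as required.

*Case 2: $a$ does not separate $S$.* Choose an arc $b$ from $\beta$ to $\omega$ that misses $N(a)$. Shear $b\times B$, with near side over $\beta$, by a map $g$ such that
$$g(\overline{E_0})\subset(0,\tfrac14),\qquad g(z_1)\in Z,\qquad g(z_2)=c.$$
The far side misses $\gamma$.

Take a copy of $a$ along the edge of the strip next to $\beta$. Its wall has $\rho=g^{-1}$, so it is a pump for $E_0$. The leaf at height $z_1$ is moved by $g$ and moved back by $g^{-1}$. The leaf at height $z_2$ is moved onto $\gamma$. Hence $W(z_1)=z_1$ and $W(z_2)=1-c\in E_0+1$.

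Now suppose that the ladder is nested. Let $\omega$ be the interval of $\partial S$ under $\gamma$. Let $\beta$ run forward from the near end of $a^-$ to its far end, and let $\beta'$ run forward from the far end of $a^+$ to its near end. Cutting $S$ along $a^\pm$ produces three boundary circles, containing $\omega$, $\beta$, and $\beta'$ respectively.

*Case 3: neither $a^+$ nor $a^-$ separates.* The circles containing $\beta$ and $\beta'$ each share a component of the cut surface with another circle. They therefore lie in the same component. Choose an arc $b$ from $\beta$ to $\beta'$ that misses $a^\pm$. Shear $b\times B$, with near side over $\beta$, by a map $g$ that sends $[-\frac7{32},c]$ into $(0,\frac18)$.

Take two further copies of $a^-$ on the side of $\beta$. Shear the one closer to $a^-$ by a map $m$, supported in $(0,\frac18)$, such that
$$m(g(z_1))=g(z_1),\qquad m(g(c))=g(z_2).$$
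The other copy has $\rho=g^{-1}$, so it is a pump for $E_0$.

Starting at the pump, a leaf meets in turn $g$, $m^{-1}$, the far sides of $A^\mp$, $g^{-1}$, the sides over $\omega$, and $m$. Hence $W(z_1)=z_1$ and $W(z_2)=1-c$.

*Case 4: at least one of $a^\pm$ separates.* Suppose that $a^-$ separates. Lemma 3.4 gives a pump for $E_1$ over $\beta$.

We insert over $\beta'$ a map $g$ with $g(z_1)=z_1$ and $g(z_2)=c$. If $a^+$ separates, this is possible by Lemma 3.4. Otherwise, choose an arc that misses $a^\pm$ and joins $\beta'$ to a point of $\omega$ over which $\gamma$ has height in $J$. Shear its wall by $g$. The far side misses $\gamma$ and fixes $z_1$. In either event, $W(z_1)=z_1$ and $W(z_2)=1-c$.

If only $a^+$ separates, put the pump for $E_1$ over $\beta'$. In the same way, insert over $\beta$ a map $g$ with $g(-c)=z_1$ and $g(z_2)=z_2$. Then $W(z_2)=z_2$ and $W(c)=z_1+1$. ∎

## 5. Building ladders

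In this section, we take walls from the copies $P_s$ and prove the two theorems. Distinct walls will lie on distinct copies, so they are disjoint. We say that the forward direction *succeeds* if the conclusion of Proposition 4.2 holds.

### 5.1. Two patterns on the sphere

**Lemma 5.1.** *Either some label has exactly one singular height, or each label is joined to each saddle by exactly one separatrix.*

*Proof.* Suppose that a label had no singular height. Since it meets a Seifert arc, all its leaves would end at one other label, and $P$ would be an annulus. So every label has a singular height.

There are eight ends of separatrices at the saddles. If no label has exactly one singular height, then each has two, and every separatrix ends at a label.

Suppose that one saddle receives both its incoming separatrices from the same label. Then so does the other, and we obtain two disjoint loops in the sphere. Each loop separates the two outgoing separatrices of its saddle. So these end at different labels, and each of those two labels is joined to both loops. Both labels then lie between the loops, although each loop separates them. This is a contradiction. Outgoing separatrices are treated in the same way. ∎

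**Proposition 5.2.** *If some label has exactly one singular height, then both directions succeed.*

*Proof.* Fix a forward direction. Let the label be $u$, and let $t_0\in J$ be its singular height. All its other leaves form one band, which contains a Seifert arc and ends at a label $u'$.

The transition map $f$ is the identity on $B$. Let $t_-\le t_+$ in $J$ be the limits of $f$ at $t_0$ from below and above.

Take a copy that raises the saddle and a copy that lowers it. For small $\eta>0$, Lemma 2.4 gives a *lower wall* on the first copy and an *upper wall* on the second. At $u$, they have heights $[\frac18,t_0+\eta]$ and $[t_0-\eta,\frac78]$. At $u'$, the lower wall ends just above $t_-$, and the upper wall begins just below $t_+$.

If the saddle is passable at $u$, the lower wall comes first there. Shear it to lift $c$ to $t_0$, and shear the upper wall to lift $t_0$ to $1-c$. This is a nested ladder.

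Assume now that the saddle is an obstacle at $u$. If $t_-=t_+$, then $u'$ also has just one singular height, and the saddle is passable there. So we may assume that $t_-<t_+$. The four sides occur in the cyclic order
$$\text{upper at }u,\qquad\text{lower at }u,\qquad\text{lower at }u',\qquad\text{upper at }u'.$$

*Case 1: $t_0\le t_-$.* Lift $c$ to $t_0$ on the lower wall at $u'$. The leaf passes below the upper wall at $u'$, because $t_0<t_+$. Then lift it to $1-c$ on the upper wall at $u$. This is a folded ladder.

*Case 2: $t_0\ge t_+$.* Lift $c$ to $t_0$ on the lower wall at $u$. The leaf passes above the lower wall at $u'$. Then lift it to $1-c$ on the upper wall at $u'$. This is again a folded ladder.

*Case 3: $t_-<t_0<t_+$.* Here we apply Proposition 3.3 directly. Extend the lower wall down to $-\frac18$ and the upper wall up to $\frac98$. Take $\eta$ so small that the closure of $E=(t_0-\eta,t_0+\eta)$ misses the heights of both sides at $u'$.

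With near sides at $u$, shear the upper wall by $h_2$ and the lower wall by $h_1$, where
$$\operatorname{supp}h_2\subset(t_0-\tfrac\eta2,\tfrac98),\qquad h_2(t_0)=1,$$
$$\operatorname{supp}h_1\subset(-\tfrac18,t_0+\tfrac\eta2),\qquad h_1(0)=t_0.$$

Take another lower wall on a copy that raises the saddle slightly further. No side of another wall lies between its side at $u$ and its side at $u'$, so $\rho=f$. The interval $f(E)$ lies below $E$, and $f$ fixes $B$. Thus this wall is a pump for $E$.

On $E$, the return map is $h_1h_2$. It sends $t_0$ to $t_0+1$, and it sends $t_0-\frac34\eta$ into $E$. ∎

### 5.2. The remaining pattern

From now on, assume that each label is joined once to each saddle. The separatrices then cut $P$ into four bands, and there are no closed leaves. Each label shares one band with each of its two neighbors on $\partial M$.

The two bands containing the Seifert arcs have no label in common. They therefore have the same saddle $\tau$ at the top and the same saddle $\sigma$ at the bottom. We call the other two the *middle bands*.

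Number the labels $1,2,3,4$ in forward order, so that the Seifert arcs join $1$ to $2$ and $3$ to $4$. At a label $u$, the singular heights satisfy
$$\tfrac14<\tau_u<\sigma_u<\tfrac34,$$
and the middle band occupies $(\tau_u,\sigma_u)$. Write
$$f\colon(\tau_2,\sigma_2)\to(\tau_3,\sigma_3),\qquad f'\colon(\tau_4,\sigma_4)\to(\tau_1,\sigma_1)$$
for the transition maps of the middle bands.

This pattern persists on nearby copies. A passable singular height strictly decreases as we move forward through them, so a wall below it overlaps a wall above it on a later copy.

We can therefore *climb* at a label through any interval of heights containing no obstacle. To do so, take walls from the successive bands, on successive copies, and shear each to lift the leaf into the next. The near sides can be confined to an arbitrarily small neighborhood of the interval, and the far sides lie at the other ends of those bands. At the block, we start or end the walls as in Definition 4.1.

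**Definition 5.3.** The forward direction is *blocked* if all of the following hold.

1. The saddle $\tau$ is an obstacle at the odd labels, and $\sigma$ is an obstacle at the even labels.
2. We have $\tau_1<\sigma_2$ and $\tau_3<\sigma_4$.
3. We have $f(t)>t$ and $f'(t)>t$ throughout their domains.

**Proposition 5.4.** *A direction that is not blocked succeeds.*

*Proof.* If some label has no obstacle, climb there from $c$ to $1-c$. All the far sides lie at other labels, so this is a nested ladder.

Otherwise each label $u$ has exactly one obstacle, at a height $o_u$. The obstacles of neighboring labels are different saddles. These lie in distinct leaves, so $o_u\ne o_{u+1}$.

Whenever $o_{u+1}<y<o_u$, we can climb from $c$ to $y$ at $u$, and then from $y$ to $1-c$ at $u+1$. This gives a ladder provided that the leaf misses all far sides. Only walls in the band shared by $u$ and $u+1$ can interfere.

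Suppose that the pair is $(1,2)$. In the shared band, the wall used at $1$ has its far side below $\tau_2$, up to an arbitrarily small error, and $\tau_2\le o_2<y$. Likewise, the wall used at $2$ has its far side above $\sigma_1\ge o_1>y$. Neither interferes, and we obtain a folded ladder. The pair $(3,4)$ is the same.

Suppose that condition (1) of Definition 5.3 fails. Then $o_u=\sigma_u$ for odd $u$, and $o_u=\tau_u$ for even $u$. By cyclicity, $o_{u+1}<o_u$ for some $u$. If the pair is $(2,3)$, then $\sigma_3<y<\tau_2$, so neither climb uses the shared band. We obtain a nested ladder, and the pair $(4,1)$ is the same.

So assume that (1) holds. If (2) fails, then $o_2<o_1$ or $o_4<o_3$, and we have already found a ladder. It remains to treat the failure of (3). By symmetry, suppose that $f(y)\le y$ for some $y\in(\tau_2,\sigma_2)$. Then $o_3<y<o_2$.

If $f(y)<y$, climb to $y$ at $2$ and from $y$ at $3$. The far sides at $3$ lie below $y$, and those at $2$ lie above $y$. This is a nested ladder.

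Finally, suppose that $f(y)=y$, and let $L$ be the leaf of $\mathcal F$ at height $y$. Choose a copy $P_s$ whose saddles miss $L$. Let $T$ be the side of $P_s$ containing the part of $\partial M$ between labels $2$ and $3$. All walls used for climbing will lie on copies outside $T$.

*Claim. There are shears in $T$ that carry a leaf from just below $y$ at label $2$ to just above $y$ at label $3$, and that miss the block.*

Let $\delta\subset\partial M$ be the arc at height $y$ from label $2$ to label $3$. Let $\Phi$ be the component of $L\cap T$ containing it. Since $f(y)=y$, one boundary circle of $\Phi$ is the union of $\delta$ and an arc in $P_s$.

Suppose that $\Phi$ has another boundary component. As $P_s$ has no closed leaves, this component contains another arc in $\partial M$. Join that arc to $\delta$ in $\Phi$, and take a thin wall along the joining arc. Shear it to move a point from below $y$ to above $y$. Its far side misses the leaf being lifted.

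Suppose instead that $\Phi$ has just one boundary component. Then $\Phi$ is compact. Otherwise its end would accumulate on a closed union of leaves in the interior of $T$, which would contain a closed leaf. Moreover, $\Phi$ is not a disk, since $P$ is boundary-incompressible. So it has positive genus.

Choose two disjoint arcs in $\Phi$ with interleaved ends on $\delta$, and take thin walls along them. Their transition maps $f_1,f_2$ fix $y$. Going forward, a leaf meets
$$h_1,\qquad h_2,\qquad f_1h_1^{-1}f_1^{-1},\qquad f_2h_2^{-1}f_2^{-1}.$$
Choose $h_1$ with very small support, carrying a point below $y$ to a point $y'>y$. Choose $h_2$ to fix $y$ and to carry $y'$ above the support of the third map. The fourth map fixes $y$, so the leaf ends above $y$. This proves the claim.

Now climb at $2$ using only heights below $y$, apply the claim, and climb at $3$ using only heights above $y$. Since $f$ is increasing and fixes $y$, the far sides do not interfere. We obtain a nested ladder. ∎

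*Proof of Theorem 1.2.* The slope $0$ is realized by Theorem 2.1. By Lemma 5.1 and Propositions 5.2 and 5.4, it suffices to show that the two directions cannot both be blocked.

Reversing the direction replaces $f$ and $f'$ by their inverses. So condition (3) of Definition 5.3 cannot hold for both. ∎

### 5.3. Excluding a blocked direction

For a Seifert arc $a$, close it up along $\partial S$ and push it to the two sides of $S$. This gives classes $a^\uparrow,a^\downarrow\in H_1(M\setminus S)$. They do not depend on the closing arc, since the longitude is null-homologous in $M\setminus S$.

**Lemma 5.5.** *Let $\alpha$ and $R$ be as in Addendum 2.2. If a direction is blocked, then $\alpha(a^\uparrow)=\alpha(a^\downarrow)=0$ for both Seifert arcs $a$.*

*Proof.* The heights of the circles $R\cap\partial M$ form a discrete set $\Lambda\subset J$. Let $G\colon J\setminus\Lambda\to\mathbb Z$ be a function that increases by one across each point of $\Lambda$.

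Consider an arc in a leaf, disjoint from $R$ and the block, that runs from height $t$ to height $t'$. Close it up in the part of $\partial M$ outside the block. Then $\alpha$ evaluates on this loop to $G(t')-G(t)$, up to an overall sign, which we ignore.

Orient the Seifert arcs $a_{12}$ and $a_{34}$ from the odd label to the even one. Their bands give
$$\alpha(a_{12}^\uparrow)=G(\tau_2)-G(\tau_1),\qquad \alpha(a_{12}^\downarrow)=G(\sigma_2)-G(\sigma_1),\tag{5.1}$$
and likewise for $a_{34}$.

There are no circles in $P\cap S$, so $[a_{12}]+[a_{34}]=0$ in $H_1(S,\partial S)$. Therefore
$$\bigl(G(\tau_3)-G(\tau_2)\bigr)+\bigl(G(\tau_1)-G(\tau_4)\bigr)=0.$$
Both summands are nonnegative by Definition 5.3(3), so both vanish.

The map $f$ carries $\Lambda\cap(\tau_2,\sigma_2)$ onto $\Lambda\cap(\tau_3,\sigma_3)$, preserving order. Since $G(\tau_2)=G(\tau_3)$, it fixes every point of this set. But $f$ has no fixed points, so the set is empty.

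Thus $G$ takes a single value at $\tau_2,\sigma_2,\tau_3,\sigma_3$. Similarly, it takes a single value at $\tau_4,\sigma_4,\tau_1,\sigma_1$. The inequalities in Definition 5.3(2) force these two values to agree, and (5.1) completes the proof. ∎

*Proof of Theorem 1.1.* Fix $S$ and $P$, and hence the Seifert arcs, before choosing $\mathcal F$. It suffices to choose $\mathcal F$ so that neither direction is blocked.

Suppose that some Seifert arc $a$ is nonseparating in $S$. The linking number of $a^\uparrow-a^\downarrow$ with a cycle in $S$ is, up to sign, the intersection number of that cycle with $a$. So $a^\uparrow-a^\downarrow$ is nonzero in the free abelian group $H_1(M\setminus S)$.

Choose $\alpha$ that does not vanish on this class, and choose $\mathcal F$ as in Addendum 2.2. The isotopy of Theorem 2.3 fixes $a$. By Lemma 5.5, neither direction is blocked.

Suppose instead that both Seifert arcs separate $S$, and take any $\mathcal F$ as in Theorem 2.1. If a direction were blocked, $P\cap S$ would consist only of $a_{12}$ and $a_{34}$. These arcs would cut off disjoint subsurfaces of $S$, along the strand from $1$ to $2$ and the strand from $3$ to $4$. Both subsurfaces lie on the same side of $P$, which would therefore be a boundary tangle. This contradicts the hypothesis. ∎

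**Remark 5.6.** The hypothesis on the tangles is used only when both Seifert arcs separate. An essential arc in a once-punctured torus never separates, so the hypothesis is unnecessary in genus one.
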